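\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{geometry,hyperref}
\title{Green points in the reals for every slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\md}{md}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rich}{rich}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
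\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\oR}{\overline{\mathbb{R}}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bgam}{\boldsymbol{\gamma}}
\newcommand{\ag}[1]{{\langle#1\rangle}}
\newcommand{\se}{\subseteq}

\begin{document}

\begin{abstract}
Zhang axiomatized the real field with the dense family of logarithmic spirals $\exp((1+\beta i)\bR+Q)$, assuming a Schanuel-type conjecture that is known when $\beta$ is exponentially transcendental. We give an unconditional axiomatization for every $\beta\neq0$, provided that $Q$ contains no non-zero exponentially algebraic number. The structure is strongly dependent and its definable open sets are semialgebraic. The general case reduces to a Mordell--Lang statement for countably many groups.
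\end{abstract}

\maketitle

\section{Introduction}

Hrushovski's predimension method \cite{Hr93} builds generic structures by amalgamating along embeddings that do not lower a predimension. Poizat \cite{Po01} used it to produce a stable algebraically closed field with a distinguished multiplicative subgroup, whose elements he called green. Zilber \cite{Zi04} and Caycedo and Zilber \cite{CZ14} realized such theories on $\bC$, with a dense union of logarithmic spirals as the green points.

Zhang \cite{Zh25} carried out the construction over real closed fields, and determined the theory of the real field with the same predicate. All these realizations depend on a form of Schanuel's conjecture, as does the recent treatment of powers on the unit circle in \cite{Zh26}.

Write $\oR$ for the ordered field of real numbers. Fix a real number $\beta\neq0$, the \emph{slope}, and a non-zero $\bQ$-subspace $Q\se\bR$ of finite dimension. Put $\epsilon=1+\beta i$ and
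\[S=\exp(\epsilon\bR),\qquad G=\exp(\epsilon\bR+Q),\]
regarded as subsets of $\bC=\bR^2$. Let $E$ be the countable field of real numbers that are exponentially algebraic in the complex exponential field.

The main theorem of \cite{Zh25} assumes the Schanuel property SC$_K$ for $K=\bQ(\beta i)$, which says that $\td(e^{\bx}/\bQ)+\ld_K(\bx)-\ld_\bQ(\bx)\geq-\td(K/\bQ)$ for all complex tuples $\bx$. It concludes that $(\oR,G)$ satisfies the theory $T_B^{\rich}$ of rich structures over a base $B$ generated by finitely many green points. Bays, Kirby, and Wilkie \cite{BKW10} proved the hypothesis for $\beta\notin E$. For slopes in $E$, such as $1$, $\sqrt2$ or $\pi$, we know of no earlier unconditional result for any $Q$. Our first theorem covers all slopes.

\begin{maintheorem}\label{thm:main}
Suppose that $\beta\notin E$ or $Q\cap E=\{0\}$. Then $(\oR,G)$ is a model of $T_B^{\rich}$ for a countable substructure $B$. This theory is complete, near model complete and strongly dependent, and all open sets definable in its models are semialgebraic.
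\end{maintheorem}

Thus, for any $\beta$ and any $Q$, the conclusion holds for $(\beta,\lambda Q)$ for all but countably many $\lambda\in\bR^\times$. When $\dim Q=1$, only countably many pairs $(\beta,Q)$ are left out, whereas \cite{Zh25,BKW10} leave out every $Q$ for each $\beta\in E$. Elements of $E$ are computable by Newton's method, so one example is $\beta=1$ and $Q=\bQ\tau$ for any non-computable real $\tau$.

We allow the base to contain infinitely many independent green points. For $\beta=1$, a finite base would give $\td(p_1^i,\dots,p_n^i/\bQ)\geq n-O(1)$ for distinct primes $p_j$, which is far beyond known transcendence results. We replace the Schanuel property by the following finiteness condition.

\begin{definition}
A subgroup $H\se\bC^\times$ has the \emph{ML-property} if, for every $n\geq1$ and every semialgebraic $V\se(\bC^\times)^n$ of real dimension less than $n$, the set $V\cap H^n$ is covered by finitely many cosets $\{\bz\mid\bz^m=h\}$ with $m\in\bZ^n\setminus\{0\}$ and $h\in H$.
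\end{definition}

This condition is necessary as well as sufficient. Below, $\C_B$ is the class of strong extensions of $B$; see Subsection \ref{sec:pd}.

\begin{maintheorem}\label{thm:crit}
For arbitrary $\beta$ and $Q$, the following are equivalent.
\begin{enumerate}
\item For some substructure $B$ of $(\oR,G)$, the class $\C_B$ is elementary and $(\oR,G)$ satisfies the theory $T_B^{\rich}$ of its rich structures.
\item $G$ has the ML-property.
\item The countable group $G\cap E[i]$ has the ML-property.
\end{enumerate}
These conditions imply all conclusions of Theorem \ref{thm:main}, and they follow from SC$_K$.
\end{maintheorem}

The key step towards Theorem \ref{thm:main} is that the spiral $S$ has the ML-property for every slope (Theorem \ref{thm:spiral}). We prove this by combining Ax's theorem with the valuation inequality for $\bR_{\mathrm{an}}$: the gain in the first exactly pays for the loss in the second.

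For generic slopes, the method also removes the base in natural cases. Let $T_0^{\rich}$ be the complete parameter-free theory of \cite{Zh25}.

\begin{maintheorem}\label{thm:zero}
If $\beta\notin E$ and $Q$ consists of algebraic numbers, then $(\oR,G)\vDash T_0^{\rich}$. In particular, all these structures are elementarily equivalent.
\end{maintheorem}

We do not settle the case where $\beta\in E$ and $Q\cap E\neq\{0\}$. Subsection \ref{sec:rest} describes what it would require.

Several ideas come from earlier work. Working over a countable exponentially closed field in order to avoid Schanuel's conjecture goes back to Bays and Kirby \cite{BK18}. Gallinaro and Kirby \cite{GK24} used it to prove quasiminimality of complex powers, a result that does not determine the first-order theory. Valuations were applied to discrete multiplicative groups by van den Dries \cite{Dr85}, and Miller \cite{Mi11} studied expansions by a single spiral. The framework of Sections \ref{ch:rt}--\ref{ch:tm} is Zhang's. His axiomatization assumes a finite base, so we prove what we need for an arbitrary one.

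Section \ref{ch:pr} collects the preliminaries. Section \ref{ch:rt} gives a Jacobian criterion for rotundity. Sections \ref{ch:rs}, \ref{ch:ax} and \ref{ch:tm} treat rich structures, their axioms and their tameness. Section \ref{ch:ml} contains the results on the ML-property, and Section \ref{ch:md} applies them to $(\oR,G)$.

\subsection*{Notations}

Bold letters denote finite tuples. We write $\td$ for ordinary transcendence degree, $\ld$ for linear dimension, and a bar for complex conjugation. Let $X\se R$ be real closed fields and let $\ba$ be a tuple in $R[i]$. Then $\ag{X,\ba}$ is the real closure in $R$ of the field generated by $X$ and the real and imaginary parts of $\ba$. We put
\[\trd(\ba/X)=\td(\ag{X,\ba}/X)=\td(\ba,\bar\ba/X[i]).\]

For $m\in\bZ^n$ we write $\ba^m=\prod_j a_j^{m_j}$, and we define $\ba^M$ row by row for an integer matrix $M$. A tuple $\ba$ is \emph{independent over} a multiplicative group $H$ if $\ba^m\notin H$ for all $m\neq0$. Its rank modulo $H$ is $\md(\ba/H)$.

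A \emph{change of coordinates} replaces $\ba$ by $\ba^M$ with $M\in\mathrm{GL}_n(\bZ)$. If $\ba$ lies in a group $H'\supseteq H$ with $H'/H$ torsion-free, then $\{m\mid\ba^m\in H\}$ is a direct summand of $\bZ^n$. So, after a change of coordinates, some entries of $\ba$ lie in $H$ and the others are independent over $H$. We call this \emph{splitting $\ba$ over $H$}.

\section{Preliminaries}\label{ch:pr}

\subsection{Predimension}\label{sec:pd}

The theory $T_G$ says that $R$ is a real closed ordered field and that $G$ is a divisible subgroup of $R[i]^\times$. Until Section \ref{ch:md}, the letter $G$ denotes any such group. By a \emph{substructure} we mean a real closed subfield $X$ with the group $G(X)=G\cap X[i]$. Both $G(X)$ and $G/G(X)$ are divisible, and the latter is a $\bQ$-vector space.

An extension $X\se Y$ is \emph{finite} if $\td(Y/X)$ is finite. In that case, set
\[\delta(Y/X)=\td(Y/X)-\dim_\bQ G(Y)/G(X)\in\bZ\cup\{-\infty\}.\]
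This is additive in towers. An arbitrary extension $X\se Y$ is \emph{strong}, written $X\leq Y$, if $\delta(Z/X)\geq0$ for all intermediate $Z$ finite over $X$. Equivalently, $\trd(\ba/X)\geq n$ for all $\ba\in G(Y)^n$ independent over $G(X)$. A strong finite extension with $\delta(Y/X)=0$ is \emph{prealgebraic}. For a model $B$ of $T_G$, let $\C_B$ be the class of its strong extensions, with constants for the elements of $B$.

\begin{lemma}\label{le:hull}
Let $X,Y,Z$ be substructures of a model $R$ of $T_G$.
\begin{enumerate}
\item Strongness is transitive, and a directed union of strong substructures of $R$ is strong in $R$.
\item If $Y$ is finite over $Y\cap Z$, then $\delta(\ag{Y,Z}/Z)\leq\delta(Y/Y\cap Z)$.
\item Suppose that $\delta(-/X)$ is bounded below in $R$, and let $\bc\se R$. A finite extension of $X$ that contains $\bc$ and minimizes $\delta(-/X)$ among such extensions is strong in $R$. One of these minimizers, the \emph{hull} $[X\bc]$, is contained in every strong substructure containing $X$ and $\bc$.
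\end{enumerate}
\end{lemma}
\begin{proof}
For transitivity, split a tuple over the green points of the middle field. For unions, note that the transcendence degree of a tuple over a directed union is attained over one member. For (2), we have $\td(\ag{Y,Z}/Z)\leq\td(Y/Y\cap Z)$, while $G(Y)/G(Y\cap Z)$ embeds in $G(\ag{Y,Z})/G(Z)$.

The first assertion of (3) follows from additivity. Let $Y$ be a minimizer of least transcendence degree, and let $Z\leq R$ contain $X$ and $\bc$. By (2), $\delta(Y/Y\cap Z)\geq0$. Hence $Y\cap Z$ is also a minimizer, and $Y\se Z$.
\end{proof}

In particular, a prealgebraic extension of a strong substructure of $R$ is strong in $R$.

\begin{lemma}\label{le:dcl}
Let $U\vDash T_G$ be a monster model and let $B\leq U$ be small. Every definably closed set $H\supseteq B$ is a strong substructure of $U$.
\end{lemma}
\begin{proof}
For $\bc\se H$, the hull $[B\bc]$ is small and invariant under automorphisms fixing $B\bc$. Its elements are therefore algebraic over $B\bc$, and so definable, since $U$ is ordered. Thus $H$ is the directed union of these hulls.
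\end{proof}

\begin{lemma}\label{le:free}
Let $X\se H$ be substructures of $U\vDash T_G$, and let $\be\se U$ satisfy
\[\td(\be/X)=\td(\be/H),\qquad\ag{H,\be}\leq U,\qquad G(\ag{H,\be})=G(H)\,G(\ag{X,\be}).\]
If $X\se Z\se H$ and $Z\leq U$, then
\[\ag{Z,\be}\cap H=Z,\qquad\ag{Z,\be}\leq U,\qquad G(\ag{Z,\be})=G(Z)\,G(\ag{X,\be}).\]
\end{lemma}
\begin{proof}
The fields $\ag{Z,\be}$ and $H$ are algebraically free over $Z$. This gives the first assertion, and the third follows from it. Let $\bg\in G(\ag{H,\be})^n$ be independent over $G(\ag{Z,\be})$. Multiplying by elements of $G(\ag{X,\be})$, we may assume $\bg\se G(H)$. By freeness, $\trd(\bg/\ag{Z,\be})=\trd(\bg/Z)\geq n$. Hence $\ag{Z,\be}\leq\ag{H,\be}\leq U$.
\end{proof}

\subsection{Facts in algebra}

\begin{fact}[Ax, {\cite[Theorem 3]{Ax71}}]\label{fact:ax}
Let $\D$ be a set of derivations of a field $L$ of characteristic $0$, with common field of constants $k$. Let $\by\in L^N$ and $\bz\in(L^\times)^N$ satisfy $Dz_j=z_jDy_j$ for all $j$ and all $D\in\D$. If $\bz$ is independent over $k^\times$, then $\td(\by,\bz/k)\geq N+\rk(Dy_j)_{D,j}$.
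\end{fact}

\begin{corollary}\label{co:ax}
Let $L,\D,k$ be as above, and let $\bz\in(L^\times)^N$ be independent over $k^\times$. If the vectors $(Dz_j/z_j)_{D\in\D}$ lie in the $k$-span of $r$ vectors of $L^\D$, then
\[\td(\bz/k)\geq N-r+\rk(Dz_j)_{D,j}.\]
\end{corollary}
\begin{proof}
Call the $r$ vectors $w_1,\dots,w_r$. Adjoin indeterminates $t_1,\dots,t_r$, and extend each $D$ by $Dt_l=w_l(D)$. Suitable $k$-linear combinations $y_j$ of the $t_l$ satisfy $Dz_j=z_jDy_j$. The new field of constants $k'$ meets $L$ in $k$, so Fact \ref{fact:ax} applies. Finally, $\td(\by,\bz/k')\leq r+\td(\bz/k)$.
\end{proof}

\begin{corollary}\label{co:spiral}
Let $\D$ be a set of derivations of a real closed field $Y$, with field of constants $C$. Let $\eta=1+\lambda i$ with $\lambda\in C^\times$. Suppose that $\ba\in(Y[i]^\times)^n$ is independent over $C[i]^\times$, and that $Da_j/a_j\in\eta Y$ for all $j$ and all $D\in\D$. Then
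\[\trd(\ba/C)\geq n+\rk(Da_j)_{D,j}.\]
\end{corollary}
\begin{proof}
Write $Da_j/a_j=\eta u_{D,j}$, so that $D\bar a_j/\bar a_j=\bar\eta u_{D,j}$. If $\ba^m\bar\ba^{m'}$ is constant, then $\eta\,(m\cdot\bu_D)+\bar\eta\,(m'\cdot\bu_D)=0$ for all $D$. Since $\eta$ and $\bar\eta$ are $Y$-linearly independent, both $\ba^m$ and $\ba^{m'}$ are constant, and so $m=m'=0$. Apply Corollary \ref{co:ax} to $(\ba,\bar\ba)$ with $N=2n$ and $r=n$.
\end{proof}

\begin{fact}[Weak CIT, \cite{Zi02}, {\cite[Theorem 4.6]{Ki09}}]\label{fact:cit}
Let $(W_{\bc})$ be an algebraic family of closed subvarieties of $(\bC^\times)^n$. There is a finite non-empty set $\mu(W)\se\bZ^n\setminus\{0\}$ with the following property. If $A$ is a coset of an algebraic subgroup and $Z$ is an irreducible component of $W_{\bc}\cap A$ with $\dim Z>\dim W_{\bc}+\dim A-n$, then $\bz^m$ is constant on $Z$ for some $m\in\mu(W)$.
\end{fact}

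\begin{fact}[Laurent, \cite{La84}]\label{fact:la}
If $\Gamma\se\bC^\times$ has finite rank and $W$ is a proper closed subvariety of $(\bC^\times)^n$, then $W\cap\Gamma^n$ lies in finitely many cosets of proper algebraic subgroups.
\end{fact}

\begin{fact}[Kirby, {\cite[Theorems 1.1 and 1.2]{Ki10}}]\label{fact:ecl}
The countable field of exponentially algebraic complex numbers is the common field of constants of the derivations $D$ of $\bC$ satisfying $De^x=e^xDx$ for all $x$. If a tuple $\bx$ is not contained in this field, then, over it, the transcendence degree of $(\bx,e^{\bx})$ exceeds the $\bQ$-linear dimension of $\bx$.
\end{fact}

This field is algebraically closed and stable under conjugation. Hence it equals $E[i]$, and $E$ is real closed. Moreover, $x\in E[i]$ if and only if $e^x\in E[i]$.

\begin{fact}[Valuation inequality, \cite{DMM94,Dr97}]\label{fact:val}
Let $N$ be an elementary extension of $\bR_{\mathrm{an}}$ that is the definable closure of $\bR$ and $e$ further elements. Let $v$ be the valuation whose ring is the convex hull of $\bR$. Then $\dim_\bQ v(N^\times)\leq e$.
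\end{fact}

\section{Rotundity}\label{ch:rt}

\begin{definition}
Let $X\se Y$ be real closed fields. A tuple $\ba\in(Y[i]^\times)^n$ is \emph{rotund over $X$} if $\trd(\ba/X)=n$ and $\trd(\ba^M/X)\geq\rk M$ for all integer matrices $M$ with $n$ columns.

A model $(R,G)$ of $T_G$ has the \emph{EC-property} if $G^n$ meets every semialgebraic set that contains, in some real closed extension of $R$, a tuple rotund over $R$.
\end{definition}

By cell decomposition, this is the EC-property of \cite{Zh25}, whose rotund blocks are the connected Nash manifolds with rotund generic points.

Fix $\lambda\in X^\times$ and put $\eta=1+\lambda i$. Let $L_j$ be the vector field on $X[i]^n=X^{2n}$ whose value at $\bz$ has $\eta z_j$ in position $j$ and $0$ elsewhere. For a tuple $P=(P_1,\dots,P_n)$ of polynomials over $X$ in $2n$ real variables, set
\[V_P=\{\,\bz\mid z_1\cdots z_n\neq0,\ P(\bz)=0,\ \det(L_jP_k(\bz))_{j,k}\neq0\,\}.\]
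This set is either empty or a Nash manifold of dimension $n$.

\begin{lemma}\label{le:jac}
Let $\ba\in(Y[i]^\times)^n$, where $Y=\ag{X,\ba}$.
\begin{enumerate}
\item If $\ba$ is rotund over $X$, then $\ba\in V_P$ for some $P$ over $X$.
\item If $\ba\in V_P$ with $P$ over $X$, then $\trd(\ba/X)\leq\md(\ba/X[i]^\times)$. If also $\trd(\ba/X)=n$, then $\ba$ is rotund over $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose $P_1,\dots,P_n$ over $X$ that vanish at $\ba$ and have independent differentials there. The common kernel of these differentials consists of the vectors $D\ba$, where $D$ is a derivation of $Y$ over $X$. If $\ba\notin V_P$, there is thus such a $D\neq0$ with $Da_j/a_j\in\eta Y$ for all $j$.

Let $C=\ker D$, and split $\ba$ over $C[i]^\times$. Say that $k$ entries lie in $C[i]$; then $k<n$. Rotundity gives $\td(C/X)\geq k$, and Corollary \ref{co:spiral} gives $\td(Y/C)\geq n-k+1$. This contradicts $\td(Y/X)=n$.

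(2) For a derivation $D$ of $Y$ over $X$, define $\omega(D)\in Y^n$ by
\[\omega_j(D)=\operatorname{Im}(Da_j/a_j)-\lambda\operatorname{Re}(Da_j/a_j).\]
If $\omega(D)=0$, then $Da_j=\eta u_ja_j$ with $u_j\in Y$. Differentiating $P(\ba)=0$ gives $\sum_ju_jL_jP_k(\ba)=0$ for all $k$, so $D=0$. Thus $\omega$ is injective. Its image is orthogonal to every $m$ with $\ba^m\in X[i]$, which proves the inequality.

If $\trd(\ba/X)=n$, then $\omega$ is bijective, so $M\omega$ has rank $\rk M$. But $M\omega(D)$ depends only on the restriction of $D$ to $\ag{X,\ba^M}$. Hence $\trd(\ba^M/X)\geq\rk M$.
\end{proof}

\begin{proposition}\label{prop:ec}
Let $(R,G)\vDash T_G$ and $\lambda\in R^\times$. The EC-property holds if and only if $V_P\cap G^n$ is dense in $V_P$ for all $n$ and all $P$ over $R$.

If it holds, $X\se R$ is real closed, and a semialgebraic set $W$ over $X$ contains a tuple rotund over $X$ in some extension of $X$, then $W(R)$ meets $G^n$.
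\end{proposition}
\begin{proof}
A non-empty open semialgebraic subset of $V_P$ has dimension $n$. In an extension of $R$ it contains a point of transcendence degree $n$, which is rotund by Lemma \ref{le:jac}(2). So EC implies density.

Now assume density, with $\lambda\in X$, and let $W$ contain a tuple rotund over $X$. By Lemma \ref{le:jac}(1), $W\cap V_P$ has dimension $n$ for some $P$ over $X$. It therefore has interior in $V_P$, and so meets $G^n$. Taking $X=R$ gives the converse, and taking $\lambda=1$ gives the last assertion.
\end{proof}

With $\lambda=1$, the density condition is a first-order axiom scheme, which we call EC.

\section{Rich structures}\label{ch:rs}

We call $U\vDash T_G$ \emph{rich over $X$} if $X\leq U$ and, whenever $X'\leq U$ is finite over $X$, every finite strong extension of $X'$ embeds strongly in $U$ over $X'$. The rich structures of $\C_B$ are those rich over $B$.

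\begin{proposition}\label{prop:rich}
Let $U\vDash T_G\cup\mathrm{EC}$ and $X\leq U$. If $U$ is $\omega$-saturated after naming the elements of $X$, then $U$ is rich over $X$.
\end{proposition}
\begin{proof}
The hypothesis passes to finite extensions of $X$ that are strong in $U$. So it suffices to embed a proper finite strong extension $Y$ of $X$. If some intermediate $Z\neq X$ has $\delta(Z/X)=0$, then $X\leq Z\leq Y$. Otherwise, any $y\in Y\setminus X$ gives $\delta(\ag{X,y}/X)=1$ and $X\leq\ag{X,y}\leq Y$, by Lemma \ref{le:hull}(3). By induction on the transcendence degree, two cases remain.

\emph{Case 1: $Y$ is prealgebraic over $X$.} Let $\ba_1\in G(Y)^n$ be a basis of $G(Y)/G(X)$, and choose $\ba_N\in G(Y)^n$ with $\ba_N^N=\ba_{N-1}$ coordinatewise. These tuples generate $G(Y)$ over $G(X)$. Each $\ba_N$ is rotund over $X$, and $Y=\ag{X,\ba_N}$.

Consider the ordered field type of $(\ba_N)_N$ over $X$, together with the formulas saying that all entries are green. Any finite part of it reduces to a condition on a single $\ba_N$, so it is satisfiable in $U$ by Proposition \ref{prop:ec}. Saturation gives an embedding of ordered fields $f:Y\to U$ over $X$ with $f(G(Y))\se G(f(Y))$. Since $X\leq U$, the space $G(f(Y))/G(X)$ has dimension at most $n$, so this inclusion is an equality. Thus $f$ is an embedding with prealgebraic, hence strong, image.

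\emph{Case 2: $Y=\ag{X,y}$ and $G(Y)=G(X)$.} It suffices to find $y'\in U$ that realizes the cut of $y$ over $X$ and lies in no prealgebraic extension of $X$ in $U$. Indeed, $\delta(\ag{X,y'}/X)=1$ is then minimal, so $\ag{X,y'}$ is strong and has no new green points.

Take $\lambda=1$, and consider the definable sets $f(V_P\cap G^n)$, where $P$ and the semialgebraic function $f:U^{2n}\to U$ are defined over $X$. By Lemma \ref{le:jac}(1), these sets cover all proper prealgebraic extensions of $X$ in $U$. By Lemma \ref{le:jac}(2), each element of such a set lies in a prealgebraic extension of transcendence degree at most $n$. By saturation, it is therefore enough to prove the following.

\smallskip\noindent\textbf{Claim.} For every $N\geq1$, every open interval $I$ defined over $X$ contains an element that lies in no prealgebraic $Z\se U$ with $\td(Z/X)<N$.

\smallskip\noindent\emph{Proof.} Take positive elements $a_1,\dots,a_N$ algebraically independent over $X$. Let $Y'=\ag{X,\ba}$, with $G(Y')$ generated by $G(X)$ and the rational powers of the $a_j$. This is a prealgebraic extension, so by Case 1 we may assume $Y'\leq U$. Put $w=a_1+\dots+a_N$. There is a semialgebraic bijection $U\to I$ over $X$, so it suffices to show that $w$ lies in no $Z$ as in the claim.

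Suppose $w\in Z$, and put $Z_0=Y'\cap Z$. Since $Z\leq U$, Lemma \ref{le:hull}(2) gives $\delta(Y'/Z_0)\geq0$, and hence $\delta(Z_0/X)=0$. Therefore $Z_0=\ag{X,\ba^M}$ for an integer matrix $M$ of rank less than $N$. Choose $\bc\in\bQ^N\setminus\{0\}$ with $M\bc=0$. The derivation of $Y'$ over $X$ given by $Da_j=c_ja_j$ vanishes on $Z_0$. But $Dw=\sum_jc_ja_j\neq0$, a contradiction.
\end{proof}

\begin{corollary}\label{co:bf}
If $U_1,U_2$ are rich over $X_1,X_2$ respectively, then every isomorphism $X_1\to X_2$ is a partial elementary map from $U_1$ to $U_2$.
\end{corollary}
\begin{proof}
Consider its extensions to isomorphisms between strong substructures finite over $X_1$ and $X_2$. They form a back-and-forth system: to add an element, pass to the hull and use richness on the other side.
\end{proof}

\section{Axiomatization}\label{ch:ax}

\begin{lemma}\label{le:ns}
Let $H\se\bC^\times$ be a subgroup, and let $(\bR^*,H^*)$ be a $(2^{\aleph_0})^+$-saturated elementary extension of $(\oR,H)$. Then $H$ has the ML-property if and only if $\trd(\ba/\bR)\geq n$ for all $n$ and all $\ba\in(H^*)^n$ independent over $H$.
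\end{lemma}
\begin{proof}
We have $\trd(\ba/\bR)<n$ exactly when $\ba$ lies in a semialgebraic set $V$ over $\bR$ of dimension less than $n$. By saturation, $V\cap H^n$ has no finite cover by the required cosets exactly when $V\cap(H^*)^n$ contains a tuple independent over $H$.
\end{proof}

Suppose that $G\se\bC^\times$ is divisible and has the ML-property, and that $(\oR,G)\vDash\mathrm{EC}$. Let $B$ be a countable elementary substructure of $(\oR,G)$. For each semialgebraic $V$ over $B$ of dimension less than $n$, choose a sentence
\[\forall\bz\in V\cap G^n\quad\bigvee_{l=1}^r\bz^{m_l}=h_l\qquad(m_l\neq0,\ h_l\in G(B))\]
that holds in $(\oR,G)$. Let $T_B$ consist of these sentences, $T_G$, and the quantifier-free diagram of $B$. Put $T_B^{\rich}=T_B\cup\mathrm{EC}$.

\begin{proposition}\label{prop:axiom}
The theory $T_B$ axiomatizes $\C_B$. The theory $T_B^{\rich}$ is complete, it holds in $(\oR,G)$, and its $\omega$-saturated models are the rich structures of $\C_B$.
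\end{proposition}
\begin{proof}
In a model of $T_B$, a tuple $\ba\in G^n$ with $\trd(\ba/B)<n$ lies in one of the sets $V$, and so is dependent over $G(B)$. Hence $B$ is strong in every model of $T_B$. By Proposition \ref{prop:rich}, the $\omega$-saturated models of $T_B^{\rich}$ are rich. Corollary \ref{co:bf} then gives completeness, and $(\oR,G)$ is a model by construction. A rich structure is back-and-forth equivalent to an $\omega$-saturated model, so it is one itself.

Finally, let $Y\in\C_B$ and $\ba\in V\cap G(Y)^n$. Then $\ag{B,\ba}$ embeds over $B$ in an $\omega$-saturated model of $T_B^{\rich}$. So $\ba$ lies in one of the cosets chosen for $V$, and $Y\vDash T_B$.
\end{proof}

\begin{proposition}\label{prop:conv}
Let $G\se\bC^\times$ be divisible. If $(\oR,G)$ belongs to an elementary class $\C_B$, then $G$ has the ML-property.
\end{proposition}
\begin{proof}
A monster elementary extension of $(\oR,G)$ also belongs to $\C_B$, and $\bR$ is definably closed in it. Apply Lemmas \ref{le:dcl} and \ref{le:ns}.
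\end{proof}

\section{Tameness}\label{ch:tm}

Let $T_B^{\rich}$ be as in Proposition \ref{prop:axiom}, and let $U$ be a monster model of it. All substructures in this section are small and contain $B$. By Proposition \ref{prop:rich} and Corollary \ref{co:bf}, isomorphisms over $B$ between strong substructures of $U$ are elementary.

\subsection{Near model completeness}

\begin{proposition}\label{prop:nmc}
Modulo $T_B^{\rich}$, every formula is equivalent to a Boolean combination of existential formulas.
\end{proposition}
\begin{proof}
By compactness, it suffices to show that tuples $\bc,\bc'$ with the same existential type over $B$ have the same type. Saturation gives an embedding $f:[B\bc]\to U$ over $B$ with $f(\bc)=\bc'$. Hence $\delta([B\bc']/B)\leq\delta([B\bc]/B)$, and equality holds by symmetry. By Lemma \ref{le:hull}(3), the image of $f$ is strong. So $f$ is elementary.
\end{proof}

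\subsection{O-minimal open core}

The following argument is that of Boxall and Hieronymi \cite{BH12}, adapted to our setting.

\begin{proposition}\label{prop:open}
Every open set definable in a model of $T_B^{\rich}$ is semialgebraic.
\end{proposition}
\begin{proof}
It suffices to consider an open set $O\se U^n$ definable over some $X\leq U$. Call a tuple $\bu$ \emph{generic} if it is algebraically independent over $X$, $G(\ag{X,\bu})=G(X)$, and $\ag{X,\bu}\leq U$. Generic tuples with the same ordered field type over $X$ have the same type over $X$.

Every open box contains a generic tuple. To see this, let $H$ be the hull of $X$ and the endpoints of the box. By richness, the box contains a tuple $\bu$ algebraically independent over $H$ with $G(\ag{H,\bu})=G(H)$ and $\ag{H,\bu}\leq U$. Lemma \ref{le:free}, with $Z=X$, shows that $\bu$ is generic.

Let $\bp\in O$, and let $\bp'$ have the same ordered field type over $X$. For $\bu\in U^{2n}$, write $I(\bu)\se U^n$ for the open box with endpoints $\bu$. Choose a generic $\bu$ with $\bp\in I(\bu)\se O$. Then choose $\bu''$ such that $\bp'\bu''$ and $\bp\bu$ have the same ordered field type over $X$.

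Since $\bu''$ is algebraically independent over $X$, saturation shows that its ordered field type over $X$ holds throughout a neighbourhood of $\bu''$. In that neighbourhood, pick a generic $\bu'$ with $\bp'\in I(\bu')$. It has the same type as $\bu$ over $X$, so $I(\bu')\se O$ and $\bp'\in O$. Thus membership in $O$ depends only on the ordered field type over $X$, and compactness finishes the proof.
\end{proof}

\subsection{Strong dependence}

We use the following characterization \cite[Chapter 4]{Si15}. A theory is not strongly dependent exactly when there are formulas $\phi_j$, mutually indiscernible sequences $(\bc_{j,l})_{l<\omega}$ for $j<\omega$, and a tuple $\bb$, such that $\phi_j(\bb,\bc_{j,l})$ holds if and only if $l=0$.

\begin{proposition}\label{prop:sd}
$T_B^{\rich}$ is strongly dependent.
\end{proposition}
\begin{proof}
Suppose that such a configuration is given. For $J\se\omega$, let $H_J$ be the definable closure of $B$ and the sequences with index in $J$, and put $H=H_\omega$. These substructures are strong by Lemma \ref{le:dcl}.

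Write $[H\bb]=\ag{H,\be}$, where $\be$ includes $\bb$ and the real and imaginary parts of a basis of $G([H\bb])/G(H)$. Choose a finite $J$ with $\td(\be/H_J)=\td(\be/H)$, and put $X=H_J$. Since $G(\ag{X,\be})$ is divisible and contains this basis, the hypotheses of Lemma \ref{le:free} hold.

The sequences with $j\notin J$ are mutually indiscernible over $X$. By Lemma \ref{le:dcl}, $[X\bc_{j,l}]\se\dcl(X\bc_{j,l})$. So there are $X$-definable maps $f_j$ such that $\bd_{j,l}=f_j(\bc_{j,l})$ extends $\bc_{j,l}$ and generates this hull over $X$. The sequences $(\bd_{j,l})_l$ for $j\notin J$ are again mutually indiscernible over $X$. In real closed fields, finite tuples have finite dp-rank. Hence, for some $j\notin J$, the tuples $\bd_{j,0}$ and $\bd_{j,1}$ have the same ordered field type over $X\be$.

Put $Z_l=\ag{X,\bd_{j,l}}\se H$. We obtain an isomorphism of ordered fields $\ag{Z_0,\be}\to\ag{Z_1,\be}$ that fixes $\ag{X,\be}$ and sends $\bd_{j,0}$ to $\bd_{j,1}$. By indiscernibility, it maps $G(Z_0)$ onto $G(Z_1)$. By Lemma \ref{le:free}, it is then an isomorphism between strong substructures, and hence elementary. It fixes $\bb$ and sends $\bc_{j,0}$ to $\bc_{j,1}$, a contradiction.
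\end{proof}

\section{The Mordell--Lang property}\label{ch:ml}

Name all subsets of all $\bR^n$, and fix a $(2^{\aleph_0})^+$-saturated elementary extension $\bR^*$ of the resulting structure. We write $A^*$ for the extension of a set $A$, and use Lemma \ref{le:ns} freely.

\begin{lemma}\label{le:easy}
The ML-property passes to subgroups, and every subgroup of $\bC^\times$ of finite rank has it.
\end{lemma}
\begin{proof}
For the first assertion, discard the cosets that miss the subgroup. For the second, the complex Zariski closure of a semialgebraic set $V$ has complex dimension at most $\dim V$, so Fact \ref{fact:la} applies.
\end{proof}

\subsection{The spiral}

\begin{theorem}\label{thm:spiral}
For every real $\beta\neq0$, the group $S=\exp(\epsilon\bR)$ has the ML-property.
\end{theorem}
\begin{proof}
Let $\ba\in(S^*)^n$ be independent over $S$. Since $S^*\cap\bC=S$, it is independent over $\bC^\times$. Let $v$ be the valuation on $\bR^*$ whose ring is the convex hull of $\bR$. Split $\ba$ over the kernel of $z\mapsto v(|z|)$. We obtain
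\[\ba=(b_1,\dots,b_k,u_1,\dots,u_l),\qquad k+l=n,\]
where the values $v(|b_j|)$ are $\bQ$-linearly independent and $v(|u_j|)=0$. Thus $u_j=\exp(\epsilon t_j)$, with $|t_j|$ bounded by a real number.

Let $N$ be the definable closure of $\bR\cup\bt$ in the reduct $\bR^*_{\mathrm{an}}$. Since the $t_j$ are bounded, $\bu\se N[i]$. After reordering, let $\bt'=(t_1,\dots,t_e)$ be a basis of $N$ over $\bR$ for definable closure in this reduct.

Each element of $N$ has the form $f(\bt')$, where $f$ is a $C^1$ function on an open cell containing $\bt'$, both definable in $\bR_{\mathrm{an}}$ over $\bR$. Two such functions that agree at $\bt'$ agree on a smaller cell of this kind. Therefore
\[D_h\bigl(f(\bt')\bigr)=\frac{\partial f}{\partial x_h}(\bt')\qquad(1\leq h\leq e)\]
defines derivations of $N$. If all of them vanish on $f(\bt')$, then $f$ is constant on such a cell. So their field of constants is $\bR$. The chain rule gives $D_hu_j=\epsilon u_jD_ht_j$, and the matrix $(D_ht_j)$ has rank $e$. By Corollary \ref{co:spiral},
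\[\trd(\bu/\bR)\geq l+e.\]

By Fact \ref{fact:val}, at least $k-e$ of the values $v(|b_j|)$ are $\bQ$-linearly independent modulo $v(N^\times)$. The corresponding elements $|b_j|$ are algebraically independent over $N$. Hence
\[\trd(\ba/\bR)\geq\trd(\bb/N)+\trd(\bu/\bR)\geq(k-e)+(l+e)=n.\qedhere\]
\end{proof}

\subsection{Reduction to a subfield}

In this subsection, $G$ is any divisible subgroup of $\bC^\times$, and strongness refers to $(\bR^*,G^*)$. The first lemma uses the weak CIT in the manner of \cite{Po01,Zh25}.

\begin{lemma}\label{le:up}
If $F\leq\bR$, then $F^*\leq\bR^*$.
\end{lemma}
\begin{proof}
Put $k=F[i]$. Suppose that $\ba\in(G^*)^n$ is independent over $G(F^*)$ and that $p+q<n$, where $p=\td(\ba/k^*)$ and $q=\td(\bar\ba/k^*(\ba))$. Choose algebraic families $W,W'$ over $\bQ$ and parameters $\bc\se k^*$ such that $W_{\bc}$ and $W'_{\bc}$ are the loci of $\ba$ and $(\ba,\bar\ba)$ over $k^*$ in the respective tori. Then:
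\begin{itemize}
\item $\ba\in W_{\bc}$ and $\dim W_{\bc}=p$;
\item $\bar\ba$ lies in the fiber of $W'_{\bc}$ over $\ba$, and this fiber has dimension $q$;
\item $\ba^m\notin k^*$ for all $m\in\mu(W)$.
\end{itemize}
These conditions are first-order. So some $\bc_0\se k$ and $\ba_0\in G^n$ satisfy them, with $k$ in place of $k^*$. Put $r=\md(\ba_0/G(F))$. Since $F\leq\bR$,
\[r\leq\trd(\ba_0/F)\leq\td(\ba_0/k)+q.\]

The point $\ba_0$ lies in a coset $A$ of an $r$-dimensional torus, and $A$ is defined over $k$. An irreducible component $Z$ of $W_{\bc_0}\cap A$ through $\ba_0$ is also defined over $k$. Hence
\[\dim Z\geq\td(\ba_0/k)\geq r-q>p+r-n.\]
By Fact \ref{fact:cit}, some $\bz^m$ with $m\in\mu(W)$ is constant on $Z$. Its value lies in $k$, which contradicts $\ba_0^m\notin k$.
\end{proof}

The next proof includes a Mordell--Lang statement over function fields, of the kind studied by van den Dries and G\"unayd\i n \cite{DG10}. We derive it directly from Ax's theorem.

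\begin{lemma}\label{le:fin}
Let $C\se F\se\bR$ be a finite extension of real closed fields with $\delta(F/C)>-\infty$. If $G(C)$ has the ML-property, then $F\leq F^*$.
\end{lemma}
\begin{proof}
Put $k=C[i]$ and $L=F[i]$. Since $G(C)$ is divisible, $G(F)=G(C)\times\Gamma$, where $\Gamma$ is a finite-dimensional $\bQ$-vector space and $\Gamma\cap k^\times=\{1\}$.

Let $\ba\in G(F^*)^n$ be independent over $G(F)$. Write $a_j=x_j\gamma_j$ with $x_j\in G(C)^*$ and $\gamma_j\in\Gamma^*$. After a change of coordinates, $\bgam=(\gamma_1,\dots,\gamma_p)$ is independent over $\Gamma$, and $\gamma_j\in\Gamma$ for $j>p$. Then $x_{p+1},\dots,x_n$ are independent over $G(C)$, and the ML-property gives
\[\trd(a_{p+1},\dots,a_n/F)=\trd(x_{p+1},\dots,x_n/F)\geq n-p.\]
The compositum $k^*L$ contains all $x_j$, as well as $a_j$ and $\bar a_j$ for $j>p$. So it remains to show that $\td(\bgam/k^*L)=p$.

Let $\bb=(b_1,\dots,b_s)$ consist of a basis of $\Gamma$ followed by a transcendence basis of $L$ over $k(\Gamma)$. We claim that $(\bgam,\bb)$ is independent over $(k^*)^\times$. If $\bgam^m\bb^{m'}\in k^*$, then $\bb^{m'}\in(k^\times\Gamma)^*\cap\bC=k^\times\Gamma$. So $m'$ involves only the basis of $\Gamma$. Hence $\bgam^m\bb^{m'}\in\Gamma^*\cap k^*=\{1\}$, which forces $m=0$ and $m'=0$.

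Let $d=\td(L/k)$, and let $D_1,\dots,D_d$ be a basis of the derivations of $L$ over $k$. The matrix $(D_hb_l)$ has rank $d$. The extensions of the $D_h$ to $L^*$ have field of constants $k^*$. For $\gamma\in\Gamma$, the vector $(D_h\gamma/\gamma)_h$ is a rational linear combination of the $s$ vectors $(D_hb_l/b_l)_h$. By elementarity, for $\gamma\in\Gamma^*$ it is a $k^*$-linear combination of them. Corollary \ref{co:ax} now gives
\[\td(\bgam,\bb/k^*)\geq(p+s)-s+d=p+d.\]
Since $\td(\bb/k^*)\leq d$ and $L$ is algebraic over $k(\bb)$, we conclude that $\td(\bgam/k^*L)=p$.
\end{proof}

\begin{proposition}\label{prop:red}
Let $C\se\bR$ be a real closed field such that $\delta(-/C)$ is bounded below in $(\oR,G)$. Then $G$ has the ML-property if and only if $G(C)$ has it.
\end{proposition}
\begin{proof}
One direction is Lemma \ref{le:easy}. For the other, let $\ba\in(G^*)^n$ be independent over $G$. Choose $\bc\se\bR$ with $\trd(\ba/\ag{C,\bc})=\trd(\ba/\bR)$, and let $F=[C\bc]$ be the hull in $(\oR,G)$. Lemmas \ref{le:fin} and \ref{le:up} give $F\leq F^*\leq\bR^*$. Therefore $\trd(\ba/\bR)=\trd(\ba/F)\geq n$.
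\end{proof}

\section{Model}\label{ch:md}

We return to the divisible group $G=\exp(\epsilon\bR+Q)$.

\subsection{Predimension inequality}

The following computation is a variant of the one in \cite{BKW10}. It needs no hypothesis on $\beta$.

\begin{lemma}\label{le:lb}
We have $\delta(-/E)\geq-\dim Q$ in $(\oR,G)$. If $Q\se E$, then $E\leq\bR$.
\end{lemma}
\begin{proof}
Let $\ba=\exp(\epsilon\bt+\bs)\in G^n$ be independent over $G(E)$, where $n\geq1$. We first show that $\trd(\ba/E)\geq n$ if $\bs\se E$. In this case $e^{\bs}\se G(E)$, so we may assume $\bs=0$.

The $\bQ$-span $T$ of $\bt$ has dimension $n$. Put $T_1=T\cap E$ and $T_2=T\cap\beta^{-1}E$, and let $p=\dim T_1+\dim T_2$. If $t\in T_1\cap T_2$, then $e^{\epsilon t}\in E[i]$, so $t=0$ by independence. Thus $p=\dim(T_1+T_2)\leq n$.

The tuple $\bx=(\bt,i\beta\bt)$ has $\bQ$-linear dimension $2n-p>0$ over $E[i]$. By Fact \ref{fact:ecl},
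\[\td(\bx,e^{\bx}/E[i])\geq2n-p+1.\]
On the other hand, $T_1+T_2\se E(\beta)$, so $\td(\bx/E[i])\leq n-p+1$. Hence $\td(e^{\bx}/E[i])\geq n$. The entries of $e^{\bx}$ are the numbers $|a_j|$ and $a_j/|a_j|$, so $\trd(\ba/E)\geq n$. This proves the second assertion.

In general, a change of coordinates makes $s_j=0$ for at least $n-\dim Q$ indices. The case just treated then gives $\trd(\ba/E)\geq n-\dim Q$.
\end{proof}

\begin{lemma}\label{le:GE}
If $\beta\in E$, then $G(E)=\exp(\epsilon E+(Q\cap E))$. If $\beta\notin E$, then $G(E)$ has finite rank, and it equals $e^Q$ when $Q\se E$.
\end{lemma}
\begin{proof}
For $t\in\bR$ and $s\in Q$, we have $e^{\epsilon t+s}\in E[i]$ if and only if $t+s\in E$ and $\beta t\in E$. When $\beta\in E$, this says that $t,s\in E$. When $\beta\notin E$, it forces $t=0$ whenever $s\in E$. In that case the $\bQ$-vector space of such pairs $(t,s)$ embeds in $Q$ by $(t,s)\mapsto s$.
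\end{proof}

\subsection{EC-property}

The next statement is proved in \cite{Zh25}, following \cite{CZ14}. Proposition \ref{prop:ec} gives a short argument.

\begin{lemma}\label{le:EC}
$(\oR,G)$ has the EC-property.
\end{lemma}
\begin{proof}
Take $\lambda=\beta$. In the local coordinates $(\bt,\bs)\in\bR^{2n}$ given by $\bz=\exp(\epsilon\bt+\bs)$, we have $L_j=\partial/\partial t_j$. By the implicit function theorem, $V_P$ is locally the graph of a continuous function $\bt=\bt(\bs)$ on an open subset of $\bR^n$. Since $Q^n$ is dense in $\bR^n$, the set $V_P\cap G^n$ is dense in $V_P$.
\end{proof}

\subsection{The main theorems}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Proposition \ref{prop:conv} gives (1)$\Rightarrow$(2). Lemma \ref{le:EC} and Proposition \ref{prop:axiom} give (2)$\Rightarrow$(1), with $B$ countable and $T_B^{\rich}$ complete. The other conclusions of Theorem \ref{thm:main} are Propositions \ref{prop:nmc}, \ref{prop:open} and \ref{prop:sd}. Lemma \ref{le:lb} and Proposition \ref{prop:red} give (2)$\Leftrightarrow$(3).

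Assume SC$_K$. By \cite[Section 8.1]{Zh25}, there is a constant $c$ such that $\td(\ba,\bar\ba/\bQ)\geq n-c$ for all multiplicatively independent $\ba\in G^n$. Let $C$ be the field of real algebraic numbers. Then $\delta(-/C)$ is bounded below and $G(C)$ has finite rank. So (2) follows from Lemma \ref{le:easy} and Proposition \ref{prop:red}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{le:GE}, the group $G(E)$ either has finite rank or is contained in $S$. In both cases it has the ML-property, by Lemma \ref{le:easy} and Theorem \ref{thm:spiral}. Apply Theorem \ref{thm:crit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
Lemmas \ref{le:lb} and \ref{le:GE} give $E\leq\bR$ and $G(E)=e^Q$. Let $C$ be the field of real algebraic numbers. By the Lindemann--Weierstrass theorem, multiplicatively independent elements of $e^Q$ are algebraically independent. Hence $G(C)=\{1\}$ and $C\leq E\leq\bR$. Thus $(\oR,G)$ belongs to the class $\C_0$ of strong extensions of $(C,\{1\})$. The theory $T_0^{\rich}$ consists of axioms for this class together with EC \cite[Section 6]{Zh25}, so Lemma \ref{le:EC} completes the proof.
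\end{proof}

\subsection{The remaining case}\label{sec:rest}

For $\beta\in E$, Lemma \ref{le:GE} shows that the conditions of Theorem \ref{thm:crit} depend only on the pair $(\beta,Q\cap E)$. So only countably many cases remain. Schanuel's conjecture implies SC$_K$ (see \cite{Zh26}), so a counterexample among them would refute that conjecture.

A proof, on the other hand, has to establish finiteness statements like the following. Take $\beta=1$, $Q=\bQ$, and the curve $V=\{(x,1+ix)\mid x>0\}$, which meets every proper coset in a finite set. The ML-property would imply that only finitely many $q\in\bQ$ satisfy
\[\tfrac12\log(1+e^{2q})-\arctan(e^q)\in\bQ+2\pi\bZ.\]
We do not know how to prove this.

Finally, Theorem \ref{thm:main} fails if $Q$ may have infinite dimension. Take $\tau>0$ outside $E$, and let $Q$ be spanned by the numbers $\log(\tau+n)$ for integers $n\geq0$. Then $Q\cap E=\{0\}$, because $\tau$ is transcendental over $E$. The line $\{(x,x+1)\mid x>0\}$ contains infinitely many points of $G^2$, but meets every proper coset in a finite set. By Proposition \ref{prop:conv}, $(\oR,G)$ then belongs to no elementary class $\C_B$.

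\end{document}
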